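\documentclass{amsart}
\usepackage{amssymb}

\title{Monomial Bases for Kac-Moody Algebras from $\lambda$-Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\vv{\mathbf{v}}
\def\ep{\varepsilon}
\def\te{\tilde e}
\def\tf{\tilde f}
\def\Inv{\mathrm{Inv}}
\newcommand{\pr}[2]{\langle #1,{#2}^\vee\rangle}

\begin{document}

\begin{abstract}
We lift the character formula of Lenart and Postnikov to a basis. For any $\lambda$-chain, each admissible subset determines a product of divided powers of real root vectors. Applied to the highest weight vector, these products form a basis over $\Z$. This holds for every generalized Cartan matrix and for all opposite Demazure modules, and it yields a basis of the Kostant form of $U(\mathfrak n^-)$. In the symmetrizable case the basis is unitriangular with respect to the canonical basis. In finite type we prove a converse, which characterizes $\lambda$-chains and fails only for $G_2$.
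\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lenart and Postnikov \cite{LP} attached to a dominant weight $\lambda$ of a symmetrizable Kac-Moody algebra a family of combinatorial models, one for each $\lambda$-chain of roots. The objects, called admissible subsets, are saturated Bruhat chains whose labels occur in order in the $\lambda$-chain. Their main theorem says that these objects form a semiperfect crystal whose character is that of the module $V(\lambda)$. Lenart \cite{Le} showed that in finite type the crystal does not depend on the chain. For a special chain, Lenart and Shimozono \cite{LS} treated Demazure and opposite Demazure crystals, and Lubovsky and Scrimshaw \cite{LSc} obtained a model for $B(\infty)$.

These results concern characters and graphs. The purpose of this paper is to show that an admissible subset specifies a vector, and that these vectors form a basis. We allow any $\lambda$-chain, work over $\Z$, and drop symmetrizability. We also determine, in finite type, whether the $\lambda$-chain condition is needed.

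Several other bases should be compared with ours. Lakshmibai \cite{La} and Littelmann \cite{Li} attached to an LS path a monomial in simple root vectors; the relation between path bases and the canonical basis is studied in \cite{RS,CL,Ro}. Monomials in nonsimple root vectors appear in type $A$ in \cite{FFL}, and in \cite{KLMW}, where they raise extremal vectors of the basic module of $\widehat{\mathfrak{sl}}_n$. The closest method is that of Chiriv\`i, Fang and Littelmann \cite{CFL}, who take successive leading terms along Schubert divisors, obtain LS paths, and conclude by a character formula. We follow this plan algebraically, but we go up in the Bruhat order, and the $\lambda$-chain decides which cover comes next. Our monomials lower the highest weight vector. For this reason they also apply to Verma modules and to Borcherds algebras.

\medskip
We turn to the statements. Let $\g$ be the complex Kac-Moody algebra defined by the Serre presentation for an arbitrary generalized Cartan matrix. It has Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$, and positive real roots $\Phi^+$. For $\gamma\in\Phi^+$, let $f_\gamma\in\g_{-\gamma}$ be a Chevalley root vector, and put $f_\gamma^{(n)}:=f_\gamma^n/n!$ and $f_p:=f_{\alpha_p}$. Let $U_\Z\subset U(\mathfrak n^-)$ be the ring generated by the $f_p^{(n)}$. For a dominant integral weight $\lambda$, let $V(\lambda)$ be the maximal integrable module of highest weight $\lambda$; for symmetrizable $\g$ this is the irreducible module. Its extremal vectors are denoted by $\vv_{u\lambda}$, for $u\in W$.

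Consider a family $\{\beta_i\}_{i\in I}$ in $\Phi^+$ with $I$ totally ordered. For $\alpha\in\Phi^+$, put $N_i(\alpha):=\#\{j<i\mid\beta_j=\alpha\}$ and $N_i(-\alpha):=1-N_i(\alpha)$. The family is a {\em $\lambda$-chain} \cite{LP} if:
\begin{enumerate}
\item[(C1)] each $\alpha\in\Phi^+$ occurs $\pr\lambda\alpha$ times;
\item[(C2)] $N_i(\gamma)=N_i(\alpha)+kN_i(\beta_i)$ for all $i\in I$, $k\in\Z$, and real roots $\alpha\ne\pm\beta_i$ and $\gamma$ with $\gamma^\vee=\alpha^\vee+k\beta_i^\vee$.
\end{enumerate}
Let $m_j:=\#\{i\ge j\mid\beta_i=\beta_j\}$. For $u\in W$, let $\A_u$ be the set of all $J=\{j_1<\dots<j_s\}\subseteq I$ such that the elements $w_k:=us_{\beta_{j_1}}\cdots s_{\beta_{j_k}}$ form a saturated Bruhat chain $u=w_0\lessdot w_1\lessdot\dots\lessdot w_s$. For such $J$ we set $\gamma_{j_k}:=w_{k-1}(\beta_{j_k})\in\Phi^+$ and
\[
\kappa(J):=w_s,\qquad \mu(J):=u\lambda-\sum_{j\in J}m_j\gamma_j,\qquad
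f_J:=f_{\gamma_{j_s}}^{(m_{j_s})}\cdots f_{\gamma_{j_1}}^{(m_{j_1})}.
\]
We let $\min\emptyset=\infty$. For $u=1$ these are the admissible subsets of \cite{LP} and their weights.

\begin{theorem}\label{main}
For every $\g$, every $\lambda$-chain, and every $u\in W$, the following hold.
\begin{enumerate}
\item The vectors $f_J\vv_{u\lambda}$, for $J\in\A_u$, form a $\Z$-basis of $U_\Z\vv_{u\lambda}$.
\item For each $j\in I$, those with $\min J\le j$ span a $U_\Z$-submodule.
\end{enumerate}
\end{theorem}

The character formula of \cite{LP} is obtained by taking weights when $u=1$.

\begin{example}
In type $A_2$, let $\lambda=\theta=\alpha_1+\alpha_2$, and take the $\lambda$-chain $(\alpha_1,\theta,\alpha_2,\theta)$. The admissible subsets $\emptyset$, $\{1\}$, $\{3\}$, $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, $\{3,4\}$, $\{1,2,3\}$ give the monomials
\[1,\quad f_1,\quad f_2,\quad f_2^{(2)}f_1,\quad f_\theta f_1,\quad f_2f_1,\quad f_1f_2,\quad f_1f_2^{(2)}f_1 .\]
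\end{example}

For symmetrizable $\g$, let $F_J$ be the same product formed with the quantum root vectors of Section~\ref{sec:covers}. Write $J'\prec J$ if the least element of the symmetric difference of $J$ and $J'$ lies in $J'$.

\begin{theorem}\label{canon}
Let $\g$ be symmetrizable. For every $\lambda$-chain and every $u\in W$, the canonical basis of $U_q^-\vv_{u\lambda}$ can be indexed as $\{b_J\vv_{u\lambda}\}_{J\in\A_u}$ so that
\[F_J\vv_{u\lambda}\in b_J\vv_{u\lambda}+\sum_{J'\prec J}\Z[q,q^{-1}]\,b_{J'}\vv_{u\lambda}.\]
\end{theorem}

The definition of $f_J$ uses only (C1), so one can ask whether (C2) is necessary.

\begin{theorem}\label{converse}
Let $\g$ be of finite type with no factor $G_2$. A sequence satisfying {\rm(C1)} has both properties in Theorem~{\rm\ref{main}} for all $u\in W$ if and only if it is a $\lambda$-chain. This equivalence is false in type $G_2$.
\end{theorem}

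We do not settle the converse for infinite root systems.

\medskip
Section~\ref{sec:prelim} collects facts on Bruhat intervals of length two, and Section~\ref{sec:chains} proves what we need about $\lambda$-chains. After recalling canonical bases in Section~\ref{sec:canon}, we attach a filtration to each Bruhat cover in Section~\ref{sec:covers}. Section~\ref{sec:straight} derives straightening relations, first in rank two and then for all $\g$. Theorems~\ref{main} and~\ref{canon} are proved in Section~\ref{sec:main}. Section~\ref{sec:root} matches our indexing with the root operators and lifts the Littlewood-Richardson rule. Section~\ref{sec:limit} treats Verma modules and Borcherds algebras, and Section~\ref{sec:finite} proves Theorem~\ref{converse}.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{Ku}. The simple roots and the simple coroots are taken to be linearly independent. We write $\Lambda$ for the weight lattice, $Q^+$ for the monoid generated by the simple roots, and $\rho$ for a weight with all $\pr\rho{\alpha_p}=1$. Let $\Inv(w):=\{\alpha\in\Phi^+\mid w^{-1}\alpha<0\}$.

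A cover $u\lessdot v$ has the form $v=us_\beta=s_\gamma u$, with $\beta$ and $\gamma=u\beta$ positive. We call $\beta$ its {\em label} and $\gamma$ its {\em left label}. By the lifting property, if $s_pv<v$ and $u\ne s_pv$, then $s_pu<u$.

The Chevalley root vectors $e_\gamma,f_\gamma$ are, up to sign, the images of the generators under the group generated by the automorphisms $\exp(\mathrm{ad}\,e_p)\exp(-\mathrm{ad}\,f_p)\exp(\mathrm{ad}\,e_p)$. We have $f_\gamma^{(n)}\in U_\Z$; see \cite{Ti}. The vector $\vv_{u\lambda}$ is killed by $f_\alpha$ for $\alpha\in\Inv(u)$. For a cover as above, $f_\gamma^{(m)}\vv_{u\lambda}$ equals $\pm\vv_{v\lambda}$ if $m=\pr\lambda\beta$, and vanishes for larger $m$.

A {\em rank two subsystem} is the set $\Psi$ of all real roots in a plane spanned by real roots. It has a base contained in $\Phi^+$ \cite{Dy1,MP}. Distinct elements of a base pair nonpositively, so none is a positive combination of two others. Thus the base is a pair $\psi_1,\psi_1'$, and the reflection group $W_\Psi$ is dihedral. In angular order, the positive roots of $\Psi$ are
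\[\psi_1,\ \psi_2=s_{\psi_1}\psi_1',\ \psi_3,\ \dots,\ \psi_2',\ \psi_1',\]
and the coroots are ordered in the same way. If $\Psi$ is finite, the two sequences are reverses of each other. We have $s_{\psi_k}\psi_{k-1}=-\psi_{k+1}$, and in the infinite case $s_{\psi_k}\psi_l'=\psi_{2k+l-1}$.

Every coset $W_\Psi u$ contains an element $z$ with $\Inv(z)\cap\Psi=\emptyset$. For $w\in W_\Psi$, the set $\Inv(wz)\cap\Psi$ is the inversion set of $w$ in $\Psi$. Hence left multiplication by a reflection of $W_\Psi$ raises $wz$ in $W$ exactly when it raises $w$ in $W_\Psi$. In particular, a cover of $W$ with left label in $\Psi$ comes from a cover of $W_\Psi$ with the same left label.

A {\em square} is a Bruhat interval of length two. It has two maximal chains, for which we always use the following notation:
\[
\begin{array}{lll}
u\lessdot v\lessdot y, & \text{labels }\beta,\delta, & \text{left labels }\gamma,\eta;\\
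u\lessdot v'\lessdot y, & \text{labels }\beta',\delta', & \text{left labels }\gamma',\eta'.
\end{array}
\]
If $\Psi$ contains $\gamma$ and $\eta$, then the first chain comes from a square of $W_\Psi$, whose other chain must give $v'$. The labels in $W$ are obtained from those in $W_\Psi$ by applying $z^{-1}$.

In a dihedral group, $u$ is obtained from a reduced word for $y$ by deleting either the first and last letters, or the last two. So every square is of at least one of the following kinds.
\begin{itemize}
\item {\em Short}: $y=s_pus_t$. If $v=s_pu$, then $\beta'=\delta$. If $v=us_t$, then $\beta'=s_\beta\delta$.
\item {\em Long}: if the word ends in $s_{\psi_1}$ and has length $l$, then the two chains have labels $(\psi_1',\psi_1)$ and $(\psi_{l-1},\psi_l)$. The coroots of either pair form a basis of the coroot lattice.
\end{itemize}
In all cases $\delta$ and $\beta'$ lie on the same side of $\beta$, and
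\begin{equation}\label{cc}
\beta'^\vee=c_1\beta^\vee+c_2\delta^\vee\qquad\text{with }c_1,c_2\in\Z,\ c_2>0.
\end{equation}

\begin{lemma}\label{embed}
Let $\g_\Psi$ be the rank two Kac-Moody algebra with root system $\Psi$. There is a ring homomorphism from the ring $U_\Z$ of $\g_\Psi$ to that of $\g$ which sends $f_\alpha^{(n)}$ to $\pm f_\alpha^{(n)}$ for all positive $\alpha\in\Psi$.
\end{lemma}

\begin{proof}
The difference $\psi_1-\psi_1'$ is not a real root, since it would lie in $\Psi$. It is not a positive imaginary root, since $s_{\psi_1}$ sends it to $-\psi_1-\psi_2$. By symmetry it is not a root at all. Hence the $\mathfrak{sl}_2$-triples of $\psi_1$ and $\psi_1'$ satisfy the Chevalley relations, and the Serre relations follow by integrability. The resulting homomorphism intertwines the automorphisms that define the root vectors.
\end{proof}

\section{$\lambda$-Chains and Characters}\label{sec:chains}

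Fix a $\lambda$-chain. Condition (C2) gives
\begin{equation}\label{refl}
N_i(s_\beta\alpha)=N_i(\alpha)-\pr\beta\alpha N_i(\beta)\qquad(\beta=\beta_i,\ \alpha\ne\pm\beta).
\end{equation}
For $\alpha\in\Phi^+$ and $1\le m\le\pr\lambda\alpha$, let $\tau(\alpha,m)$ be the position $j$ with $\beta_j=\alpha$ and $m_j=m$. Put $\tau(\alpha,m):=\infty$ for $m\le0$ and $\tau(\alpha,m):=-\infty$ for $m>\pr\lambda\alpha$. Thus $\tau(\alpha,m)$ weakly decreases in $m$. The next lemma is a version of the basic property of reflection orders \cite{Dy2}.

\begin{lemma}\label{side}
Given a square and $m,n\in\Z$ with $j:=\tau(\beta,m)\in I$, the positions $\tau(\delta,n)$ and $\tau(\beta',c_1m+c_2n)$ lie on the same side of $j$.
\end{lemma}

\begin{proof}
Choose a real weight $\xi$ with $\pr\xi\beta=m$ and $\pr\xi\delta=n$. When $\pr\xi\alpha\in\Z$, write $\tau(\alpha):=\tau(\alpha,\pr\xi\alpha)$. For $i\in I$, we have $\tau(\alpha)<i$ if and only if
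\begin{equation}\label{before}
\pr{\lambda-\xi}\alpha<N_i(\alpha).
\end{equation}
This inequality holds for exactly one of $\pm\alpha$. If $i=\tau(\psi)$ and $\alpha\neq\pm\psi$, then by \eqref{refl} it holds for $\alpha$ exactly when it holds for $s_\psi\alpha$. This settles short squares.

For a long square, $\xi$ is integral on the rank two subsystem containing the labels. By symmetry, let $\beta=\psi_l$. Since $s_{\psi_k}\psi_{k-1}=-\psi_{k+1}$, a finite value $\tau(\psi_k)$ lies strictly between $\tau(\psi_{k-1})$ and $\tau(\psi_{k+1})$ whenever both neighbors exist. The sets of $k$ with $\tau(\psi_k)=\infty$ and with $\tau(\psi_k)=-\infty$ are cut out by linear inequalities on coroots, so each is an initial or a final segment. It follows that $\tau(\psi_k)$ is monotone in $k$. In the infinite case, $\tau(\psi_k')$ lies on the same side of $j$ as $\tau(\psi_{2l+k-1})$. Therefore any two roots on the same side of $\beta$ have positions on the same side of $j$.
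\end{proof}

The operators $D_p:=(e^{\alpha_p}-1)^{-1}(1-s_p)$ on $\Z[\Lambda]$ satisfy the braid relations and $D_p^2=-D_p$. The resulting operators $D_w$ are linearly independent over $\Z[\Lambda]$. Put
\[Z(u,w):=\sum_{J\in\A_u,\ \kappa(J)=w}e^{\mu(J)},\qquad Z(u):=\sum_wZ(u,w).\]
The following identity is the $K$-theoretic Chevalley formula, found in \cite{LP0} for finite type and in \cite{LS} for a special chain. We need it for all $\g$ and all chains, so we include a proof.

\begin{proposition}\label{chev}
For $\phi\in\Z[\Lambda]$ we have $D_w(e^\lambda\phi)=\sum_uZ(u,w)D_u(\phi)$.
\end{proposition}

\begin{proof}
Let $k_j:=N_j(\beta_j)$, so that $\mu(J)=\kappa(J)\lambda+\sum_{j\in J}k_j\gamma_j$. For $t\in I\cup\{\infty\}$ let
\[a(w,t):=\sum D_u(\phi)\,e^{\sum_{j\in J}k_j\gamma_j},\]
summed over all $u$ and all $J\in\A_u$ with $\kappa(J)=w$ and all elements less than $t$. With $\alpha:=w^{-1}\alpha_p$, we claim that
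\begin{equation}\label{star}
s_pa(w,t)=e^{N_t(\alpha)\alpha_p}a(w,t)+\begin{cases}(1-e^{\alpha_p})\,a(s_pw,t)&\text{if }\alpha>0,\\0&\text{if }\alpha<0.\end{cases}
\end{equation}
We use induction on $\ell(w)$. If $\alpha<0$, the identity for $s_pw$ reads
\[(1-e^{\alpha_p})a(w,t)=s_pa(s_pw,t)-e^{N_t(-\alpha)\alpha_p}a(s_pw,t).\]
Applying $s_p$ multiplies the right side by $-e^{-N_t(-\alpha)\alpha_p}$, which gives \eqref{star}.

Let $\alpha>0$. The terms of \eqref{star} change only when $t$ passes one of finitely many positions. Before the first of these, $a(w,t)=D_w(\phi)$, $a(s_pw,t)=D_pD_w(\phi)$ and $N_t(\alpha)=0$, so \eqref{star} holds. Let $t$ pass $j$, and write $\beta=\beta_j$, $k=k_j$, $v=ws_\beta$.

If $\beta=\alpha$, then $a(w,t)$ is unchanged, $N_t(\alpha)$ goes from $k$ to $k+1$, and $a(s_pw,t)$ gains $e^{k\alpha_p}a(w,j)$. These changes cancel.

If $\beta\ne\alpha$, the lifting property shows that $s_pv\lessdot s_pw$ holds exactly when $v\lessdot w$ and $s_pv>v$. So we may assume $v\lessdot w$, with left label $\gamma$. Then $a(w,t)$ gains $e^{k\gamma}a(v,j)$, and if $s_pv>v$, then $a(s_pw,t)$ gains $e^{ks_p\gamma}a(s_pv,j)$. Since $\pr\gamma{\alpha_p}=-\pr\beta\alpha$, equation \eqref{refl} gives
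\[N_j(\alpha)\alpha_p+k\gamma=N_j(v^{-1}\alpha_p)\alpha_p+ks_p\gamma .\]
Thus the change in \eqref{star} is $e^{ks_p\gamma}$ times the identity for $(v,j)$. This proves the claim.

For $t=\infty$ and $\alpha>0$, the claim says that $A(w):=e^{w\lambda}a(w,\infty)$ satisfies $A(s_pw)=D_pA(w)$. As $A(1)=e^\lambda\phi$, we are done.
\end{proof}

\begin{corollary}\label{count}
The series $Z(u)$ is independent of the $\lambda$-chain and depends only on $u\lambda$. Moreover, $Z(1)$ is the character of $V(\lambda)$.
\end{corollary}

\begin{proof}
Proposition~\ref{chev} determines $Z(u,w)$. If $s_p\lambda=\lambda$, then $D_p$ commutes with $e^\lambda$, so $(D_w+D_{ws_p})e^\lambda D_p=0$. Expanding in the $D_u$ shows that $Z(u,w)+Z(u,ws_p)$ is unchanged by $u\mapsto us_p$. Such $s_p$ generate the stabilizer of $\lambda$.

Taking $\phi=1$ gives $Z(1,w)=D_w(e^\lambda)$. The sum $\sum_{v\le w}D_v$ is the Demazure operator of $w$. By the theorem of Kumar and Mathieu, valid for every $\g$ (see \cite[Section 8.2]{Ku} and \cite{Ma}), it sends $e^\lambda$ to the character of $U(\mathfrak n^+)\vv_{w\lambda}$. These subspaces exhaust $V(\lambda)$.
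\end{proof}

We also need a variant of the lexicographic chain of \cite[Section 4]{LP}. Let $C$ be the open dominant chamber.

\begin{lemma}\label{special}
Let $u$ be the shortest element sending $\lambda$ to $u\lambda$. Choose $\xi\in u^{-1}C$ with the numbers $\pr\xi{\alpha_p}$ linearly independent over $\Q$. Order the pairs $(\alpha,k)$ with $0\le k<\pr\lambda\alpha$ lexicographically by $(k,\pr\xi\alpha)/\pr\lambda\alpha$. The result is a $\lambda$-chain. Its pairs $(\alpha,0)$ with $u\alpha<0$ form an initial segment $J_0$, with $J_0\in\A_1$ and $\kappa(J_0)=u$.
\end{lemma}

\begin{proof}
On any finite set of roots, and for small $\epsilon>0$, this is the order in which the line $x(t)=t\lambda-\epsilon\xi$ meets the hyperplanes $\pr x\alpha=k$. Note that $\pr\xi\alpha>0$ if $\alpha>0$ and $\pr\lambda\alpha=0$. At the crossing point $x$ of a position $j$ we therefore have $N_j(\beta_j)=\pr x{\beta_j}$ and $N_j(\alpha)=\lceil\pr x\alpha\rceil$ for $\alpha\ne\pm\beta_j$. This gives (C2). The set $J_0$ comes first, and it lists the walls crossed by the ray $\xi-t\lambda$, $t\le0$, on its way from $C$ to $u^{-1}C$. Each crossing raises the length by one.
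\end{proof}

\section{Canonical Bases}\label{sec:canon}

In this section and the next, $\g$ is symmetrizable. Let $U=U_q^-$, with generators $F_p$ of degree $\alpha_p$, and let $B$ be its canonical basis. It is a basis of the integral form, and at $q=1$ it becomes a basis of $U_\Z$. We write $|b|$ for the degree of $b$, and $|b|_p:=\pr{|b|}{\alpha_p}$. A subspace is {\em based} if it is spanned by a subset of $B$. We use the following known facts.

\smallskip
{\bf (B1)} \cite{Ka1}, \cite[Chapter 14]{Lu1}. The subspace $F_p^nU$ is based, and $\ep_p(b)$ is the largest $n$ for which it contains $b$. If $\ep_p(b)=0$, then $F_p^{(n)}b\equiv\tf_p^nb$ modulo $F_p^{n+1}U$, and $\tf_p^n$ is a bijection from $\{\ep_p=0\}$ to $\{\ep_p=n\}$. The partial inverse of $\tf_p$ is $\te_p$. The same holds on the right, with $\ep_p^*$ and $\tf_p^*$. In particular, {\em based left ideals are closed under $\tf_p$.}

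\smallskip
{\bf (B2)} \cite[Section 2.2]{Ka2}. If $\ep_p^*(a)=0$ and $b=\tf_p^{*m}a$, then $\ep_p(b)=\max(\ep_p(a),m+|a|_p)$. When this is positive, $\te_pb$ equals $\tf_p^{*m}\te_pa$ if $\ep_p(a)\ge m+|a|_p$, and $\tf_p^{*(m-1)}a$ otherwise.

\smallskip
{\bf (B3)} \cite[Chapter 38]{Lu1}, \cite{Lu2,Sa}. Let $T_p$ be Lusztig's automorphism $T'_{p,-1}$. Put $K:=U\cap T_p^{-1}U$ and $K':=T_pK$. Then $U=\bigoplus_kF_p^kK=\bigoplus_kK'F_p^k$. Let $\pi:U\to K'$ be the projection along $UF_p$. If $\ep_p^*(a)=0$, then $T_p^{-1}\pi(a)\equiv\sigma_pa$ modulo $F_pU$, where
\[\sigma_pa:=\tf_p^{*(\ep_p(a)-|a|_p)}\,\te_p^{\,\ep_p(a)}a .\]
The map $\sigma_p$ is a bijection from $\{\ep_p^*=0\}$ to $\{\ep_p=0\}$, and $|\sigma_pa|=s_p|a|$.

\smallskip
{\bf (B4)} \cite{Ka1,Ka2}. For $u\in W$, the nonzero vectors $b\vv_{u\lambda}$, $b\in B$, are distinct elements of the canonical basis of the quantum module $V(\lambda)$. For $u=1$ this identification preserves $\ep_p$ and $\te_p$.

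\smallskip
With $p$ fixed, every element of $B$ can be written uniquely as $[k,a]:=\tf_p^k\sigma_pa$, where $k\ge0$ and $\ep_p^*(a)=0$. By (B1) and (B3),
\begin{equation}\label{pbw}
[k,a]\equiv F_p^{(k)}\,T_p^{-1}\pi(a)\pmod{F_p^{k+1}U}.
\end{equation}
We also have
\begin{equation}\label{twoside}
[k,a]=\tf_p^{*m}\te_p^{\,e}a,\qquad m=\max(k,\ep_p(a))-|a|_p,\quad e=\max(0,\ep_p(a)-k).
\end{equation}
Indeed, this holds for $k=0$, and by (B2) the operator $\te_p$ sends the right side for $k$ to the right side for $k-1$. Note that $\ep_p^*([k,a])=m$.

\section{Filtrations Attached to Bruhat Covers}\label{sec:covers}

Call $\nu\in Q^+$ {\em $w$-bad} if $w^{-1}\nu\notin Q^+$. Let $L_w$ be the left ideal of $U$ generated by all elements of $w$-bad degree, and let $B_w:=B\setminus L_w$. For weight reasons, $L_w$ kills $\vv_{w\lambda}$. For a graded left ideal $L$ containing $F_p$, put
\[R(L):=U\cdot T_p^{-1}(L\cap K')=\bigoplus_kF_p^k\,T_p^{-1}(L\cap K').\]
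The last assertion of the next lemma is close to a theorem of Kimura \cite{Ki} on the dual canonical basis.

\begin{lemma}\label{R}
{\rm(1)} If $R(L)$ is based, then so is $L$, and $[k,a]\in R(L)$ if and only if $a\in L$.

{\rm(2)} If $s_pw<w$, then $F_p\in L_w$ and $R(L_w)=L_{s_pw}$. Hence every $L_w$ is based.
\end{lemma}

\begin{proof}
(1) By \eqref{pbw}, the map $F_p^{(k)}T_p^{-1}\pi$ is an isomorphism $U/UF_p\to F_p^kU/F_p^{k+1}U$ sending $a$ to $[k,a]$. It carries $L/UF_p$ onto the image of the based subspace $R(L)\cap F_p^kU$.

(2) Let $w'=s_pw$. Adding $\alpha_p$ to a $w$-bad degree keeps it $w$-bad, so $L_w$ is generated over $K'$ by elements of $w$-bad degree. The same is true of $L_w\cap K'=\pi(L_w)$, since $\pi$ is left $K'$-linear. Thus $R(L_w)\subseteq L_{w'}$. Conversely, write an element of $w'$-bad degree $\nu$ as $\sum_kF_p^kT_p^{-1}(x_k)$ with $x_k\in K'$. Then $w^{-1}|x_k|=w'^{-1}\nu-kw'^{-1}\alpha_p\notin Q^+$, so $x_k\in L_w$. The last assertion follows by induction from $L_1=0$.
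\end{proof}

Let $u\lessdot v$ have label $\beta$ and left label $\gamma$. Choose a reduced word $v=s_{p_1}\cdots s_{p_l}$, and let $u$ be obtained by omitting the $i$th letter. Put
\[F_\gamma^{(n)}:=T_{p_1}\cdots T_{p_{i-1}}(F_{p_i}^{(n)}),\qquad L^m=L_{u,v}^m:=L_u+\sum_{n\ge m}UF_\gamma^{(n)},\]
and $L^m:=U$ for $m<0$. The element $F_\gamma^{(n)}$ lies in the integral form of $U$ \cite[Chapters 40, 41]{Lu1} and specializes to $\pm f_\gamma^{(n)}$. The monomial $F_J$ is formed from these elements, with any choice of a reduced word for each cover.

\begin{proposition}\label{cover}
Let $m\ge0$.
\begin{enumerate}
\item The ideal $L^m$ is based, and $L_vF_\gamma^{(m)}\subseteq L^{m+1}$.
\item For $a\in B_v$, the product $aF_\gamma^{(m)}$ is congruent modulo $L^{m+1}$ to $0$ or to an element of $B$. Each element of $B\cap L^m$ outside $L^{m+1}$ arises from exactly one $a$.
\item Modulo $L_u$, the element $F_\gamma^{(m)}$ is the unique element of $B_u$ of degree $m\gamma$. Hence $L^m$ and the map in {\rm(2)} do not depend on the reduced word.
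\end{enumerate}
For $b\in B_u$, let $d_{u,v}(b)$ be the largest $m$ with $b\in L^m$, and let $\partial_{u,v}b\in B_v$ be the element $a$ given by {\rm(2)}.
\begin{enumerate}
\item[(4)] If $v=s_pu$, then $d_{u,v}(b)=\ep_p^*(b)$ and $b=\tf_p^{*\ep_p^*(b)}\partial_{u,v}b$.
\item[(5)] If $\bar u:=s_pu<u$ and $\bar v:=s_pv<v$, then for all $k\geq 0$
\[d_{\bar u,\bar v}([k,b])=d_{u,v}(b),\qquad\partial_{\bar u,\bar v}[k,b]=[k,\partial_{u,v}b].\]
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1), (2), and $F_\gamma^{(m)}\notin L^{m+1}$ by induction on $i$. Note that (1) implies:
\begin{equation}\label{degrees}
\text{each degree of $U/L_u$ has the form $n\gamma+\nu$, with $n\ge0$ and $\nu\in Q^+\cap vQ^+$.}
\end{equation}

Let $i=1$ and $p=p_1$. Then $L^m=L_u+UF_p^m$ is based. Take $a\in B\cap L_v$. If $\ep_p^*(a)>0$, then $aF_p^{(m)}\in UF_p^{m+1}$. Otherwise \eqref{twoside} gives $\tf_p^{*m}a=[k,\tf_p^ea]$ for some $k,e\geq 0$. This lies in $R(L_v)=L_u$, because $\tf_p^ea\in L_v$. Now (1), (2), and (4) follow from (B1). Also $F_p^{(m)}=[m,1]\notin L^{m+1}$.

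Let $i>1$ and $p=p_1$. Bars will refer to the cover $\bar u\lessdot\bar v$ in (5), so that $F_\gamma^{(n)}=T_pF_{\bar\gamma}^{(n)}\in K'$. We first show that
\begin{equation}\label{kill}
F_pF_\gamma^{(n)}\in L_u .
\end{equation}
If not, Lemma~\ref{R} shows that $n\bar\gamma-\alpha_p$ is a degree of $U/L_{\bar u}$. By \eqref{degrees}, some $\nu=n'\bar\gamma-\alpha_p$ lies in $Q^+\cap\bar vQ^+$. Then $n'>0$, so $\bar v^{-1}\nu=-n'\beta-\bar v^{-1}\alpha_p$ is negative, a contradiction.

By \eqref{kill}, we have $L^m\cap K'=(L_u\cap K')+\sum_{n\ge m}K'F_\gamma^{(n)}$. Hence $R(L^m)=\bar L^m$, and $L^m$ is based. For $x\in L_v\cap K'$, induction gives $T_p^{-1}(xF_\gamma^{(m)})\in\bar L^{m+1}\cap K$, so $xF_\gamma^{(m)}\in L^{m+1}$. Together with \eqref{kill}, this proves (1).

For $a\in B_v$, write $aF_\gamma^{(m)}\equiv\sum z_bb$ modulo $L^{m+1}$, with $b\in B\setminus L^{m+1}$. By \eqref{kill}, we have $\pi(a)F_\gamma^{(m)}-\sum z_b\pi(b)\in L^{m+1}\cap K'$. Applying $F_p^{(k)}T_p^{-1}$ and \eqref{pbw}, we get
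\[[k,a]\,F_{\bar\gamma}^{(m)}\equiv\sum z_b\,[k,b]\pmod{F_p^{k+1}U+\bar L^{m+1}}.\]
The elements $[k,b]$ lie outside this based subspace. By induction, the sum is therefore zero or a single term with coefficient $1$. In the latter case $[k,a]F_{\bar\gamma}^{(m)}\equiv[k,b]$ modulo $\bar L^{m+1}$, so $b$ determines $a$. Every $b$ in (2) arises, since the products $aF_\gamma^{(m)}$ span $L^m/L^{m+1}$. Finally, $F_\gamma^{(m)}\notin L^{m+1}$ because $F_{\bar\gamma}^{(m)}\notin\bar L^{m+1}$. This completes the induction and proves (5) for $p=p_1$.

The only multiple of $\gamma$ in $Q^+\cap vQ^+$ is $0$, so (1) and (2) imply (3). For any $p$ as in (5), we may now use a reduced word starting with $s_p$.
\end{proof}

By (2), an element $b\in B_u$ is determined by $d_{u,v}(b)$ and $\partial_{u,v}b$.

\begin{lemma}\label{mono}
Write $d=d_{u,v}$ and $\partial=\partial_{u,v}$. For $b\in B_u$ and any $p$, we have $\ep_p(\partial b)\le\ep_p(b)$. If these numbers are equal and positive, then $d(\te_pb)=d(b)$ and $\partial\te_pb=\te_p\partial b$.
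\end{lemma}

\begin{proof}
Let $a=\partial b$, $m=d(b)$, and $n=\ep_p(a)$. Then $b\in F_p^nU+L^{m+1}$, so $b\in F_p^nU$. Suppose that $\ep_p(b)=n>0$. By (B1), the product $F_p(\te_pa)F_\gamma^{(m)}$ is a nonzero multiple of $b$ modulo $F_p^{n+1}U+L^{m+1}$. So $(\te_pa)F_\gamma^{(m)}$ is congruent modulo $L^{m+1}$ to some $b'\in B\setminus L^{m+1}$, and $\ep_p(b')<n$. The first part gives $\ep_p(b')=n-1$, and then (B1) gives $\tf_pb'=b$.
\end{proof}

\section{Straightening Relations}\label{sec:straight}

Every Kac-Moody algebra of rank two is symmetrizable, so the previous section applies to it.

\begin{proposition}\label{ranktwo}
If $\g$ has rank two, then for every square and all $m,n\ge0$,
\[F_\eta^{(n)}F_\gamma^{(m)}\in L_{u,v}^{m+1}+L_{u,v'}^{c_1m+c_2n}.\]
\end{proposition}

\begin{proof}
By Proposition~\ref{cover}, we may assume that the product is congruent modulo $L_{u,v}^{m+1}$ to an element $b\in B_u$ with $d_{u,v}(b)=m$ and $d_{v,y}(\partial_{u,v}b)=n$. We must show that $d_{u,v'}(b)\ge m':=c_1m+c_2n$.

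Suppose first that $y=s_pus_t$ is a short square, and write $b=[k,a]$ with $a\in B_{s_pu}$. We use \eqref{twoside} and Proposition~\ref{cover}\,(4),\,(5).

\underline{Case 1: $v=s_pu$.} Here $m'=n$ and $\partial_{u,v}b=\te_p^{\,e}a$. As $L_{v,y}^n$ is closed under $\tf_p$, we get $n\le d_{v,y}(a)=d_{u,v'}(b)$.

\underline{Case 2: $v=us_t$.} Here $m'=n-m\pr\beta\delta=n+m\pr\gamma{\alpha_p}$, because $\alpha_p=v\delta$ and $\gamma=-v\beta$. We have $\partial_{u,v}b=[k,a']$, where $a'=\partial_{v',y}a$ and $|a|=|a'|+ms_p\gamma$. By Lemma~\ref{mono},
\[
d_{u,v'}(b)=\max(k,\ep_p(a))-|a|_p\ge\max(k,\ep_p(a'))-|a'|_p+m\pr\gamma{\alpha_p}=m' .
\]

\underline{Case 3: the square is long.} Choose an integral weight $\xi$ with $\pr\xi\beta=m$ and $\pr\xi\delta=n$. Then $m'=\pr\xi{\beta'}$, and we may assume $m'>0$. With $n':=\pr\xi{\delta'}$, we have $|b|=u\xi-y\xi=m'\gamma'+n'\eta'$.

We claim that $\xi$ is dominant. This is clear if $\beta,\delta$ are the simple roots. Otherwise $\beta',\delta'$ are. By \eqref{degrees} for $u\lessdot v'$, there is then an $l$ such that $v'^{-1}(|b|-l\gamma')=(l-m')\beta'+n'\delta'$ lies in $Q^+$, so $n'\ge0$.

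The vector $F_\eta^{(n)}F_\gamma^{(m)}\vv_{u\xi}$ in $V(\xi)$ is a nonzero multiple of $\vv_{y\xi}$, as one sees at $q=1$. It equals $b\vv_{u\xi}$, since $L_{u,v}^{m+1}$ kills $\vv_{u\xi}$. The other chain of the square gives in the same way an element $b'$ with $d_{u,v'}(b')=m'$ and $b'\vv_{u\xi}$ a nonzero multiple of $\vv_{y\xi}$. By (B4), $b=b'$.
\end{proof}

For arbitrary $\g$, define left ideals of $U_\Z$ by
\[\LL_w:=\sum_{\alpha\in\Inv(w),\ n\ge1}U_\Z f_\alpha^{(n)},\qquad\LL_{u,v}^m:=\LL_u+\sum_{n\ge m}U_\Z f_\gamma^{(n)},\]
with $\LL_{u,v}^m:=U_\Z$ for $m<0$.

\begin{lemma}\label{spec}
If $\g$ is symmetrizable, then $\LL_w$ and $\LL_{u,v}^m$ are the $\Z$-spans of the specializations of $B\cap L_w$ and $B\cap L_{u,v}^m$.
\end{lemma}

\begin{proof}
The two spans are left ideals containing the stated generators. For the opposite inclusions, suppose that the statement on $\LL_u$ holds. Proposition~\ref{cover}\,(2) then gives the statement on $\LL_{u,v}^m$, by descending induction on $m$ in each degree. If $v=us_p$, then $L_v\subseteq L_{u,v}^1$ by Proposition~\ref{cover}\,(1), while $\LL_{u,v}^1=\LL_v$. This gives the statement on $\LL_v$, and we conclude by induction on length.
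\end{proof}

\begin{proposition}\label{straight}
Let $\g$ be arbitrary, and let $m,n\ge0$. For every cover and every square, respectively,
\begin{align}
\LL_vf_\gamma^{(m)}&\subseteq\LL_{u,v}^{m+1},\label{S1}\\
f_\eta^{(n)}f_\gamma^{(m)}&\in\LL_{u,v}^{m+1}+\LL_{u,v'}^{c_1m+c_2n}.\label{S2}
\end{align}
\end{proposition}

\begin{proof}
In rank two, specialize Propositions~\ref{cover}\,(1) and~\ref{ranktwo} using Lemma~\ref{spec}. In general, it suffices to check \eqref{S1} on a generator $f_\alpha^{(n)}$ of $\LL_v$, and the case $\alpha=\gamma$ is clear. Let $\Psi$ be the rank two subsystem containing $\alpha,\gamma$ for \eqref{S1}, or $\gamma,\eta$ for \eqref{S2}. By Section~\ref{sec:prelim}, the cover or square comes from one in $W_\Psi$, with the same left labels and the same $c_1,c_2$, and the inversion sets there are the intersections with $\Psi$ of those in $W$. Now apply Lemma~\ref{embed} to the relation in $\g_\Psi$.
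\end{proof}

\begin{corollary}\label{ineq}
If $\g$ is symmetrizable, then for every square and every $b\in B_u$,
\[d_{u,v'}(b)\ge c_1\,d_{u,v}(b)+c_2\,d_{v,y}(\partial_{u,v}b).\]
\end{corollary}

\begin{proof}
Let $m=d_{u,v}(b)$ and $n=d_{v,y}(\partial_{u,v}b)$. At $q=1$ we have $b\in\LL_{v,y}^nf_\gamma^{(m)}+\LL_{u,v}^{m+1}$. Since $c_2>0$, Proposition~\ref{straight} puts $b$ in $\LL_{u,v}^{m+1}+\LL_{u,v'}^{c_1m+c_2n}$. By Lemma~\ref{spec}, it lies in the second summand.
\end{proof}

\section{Admissible Subsets Index a Basis}\label{sec:main}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
For $t\in I\cup\{-\infty\}$, let $\LL(u,t)$ be the left ideal generated by $\LL_u$ and the elements $f_{u\beta}^{(m)}$ with $u\lessdot us_\beta$ and $\tau(\beta,m)\le t$. For $j\in I$, define $\LL(u,{<}j)$ in the same way with $\tau(\beta,m)<j$. The ideal $\LL(u,-\infty)$ kills $\vv_{u\lambda}$.

As $t$ grows, $\LL(u,t)$ changes only at the finitely many $j$ with $u\lessdot us_{\beta_j}$. It ends by containing all elements of positive degree, since each $\alpha_p$ is either in $\Inv(u)$ or the left label of $u\lessdot s_pu$. For such a $j$, let $v=us_{\beta_j}$ and $\gamma=u\beta_j$. We claim that
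\begin{equation}\label{key}
\LL(v,j)\,f_\gamma^{(m_j)}\subseteq\LL(u,{<}j).
\end{equation}
The right side contains $\LL_{u,v}^{m_j+1}$, so \eqref{S1} takes care of $\LL_v$. Any other generator $f_\eta^{(n)}$ comes from a cover $v\lessdot y$ with $\tau(\delta,n)<j$. Lemma~\ref{side} gives $\tau(\beta',c_1m_j+c_2n)<j$, and \eqref{S2} applies.

By \eqref{key}, right multiplication by $f_\gamma^{(m_j)}$ maps $U_\Z/\LL(v,j)$ onto $\LL(u,j)/\LL(u,{<}j)$. Induction on the height of the degree now proves two statements together:
\begin{itemize}
\item $\LL(u,j)/\LL(u,{<}j)$ is spanned by the $f_J$ with $J\in\A_u$ and $\min J=j$;
\item $U_\Z/\LL(u,t)$ is spanned by the $f_J$ with $J\in\A_u$ and $\min J>t$.
\end{itemize}
Hence the vectors $f_J\vv_{u\lambda}$ span $U_\Z\vv_{u\lambda}$, and those with $\min J\le j$ span the submodule $\LL(u,j)\vv_{u\lambda}$.

For $u=1$, Corollary~\ref{count} shows that the number of these vectors in each weight space is its dimension, so they are independent. For general $u$, it remains to show that the character of $U(\mathfrak n^-)\vv_{u\lambda}$ is at least $Z(u)$, coefficient by coefficient. By Corollary~\ref{count}, we may take $u$ and the chain as in Lemma~\ref{special}. Every $J\in\A_u$ then comes after $J_0$, because its first label $\beta$ has $u\beta>0$. So $J_0\cup J\in\A_1$, and the vectors $f_J\vv_{u\lambda}=\pm f_{J_0\cup J}\vv_\lambda$ are independent.
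\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{canon}}]
For $b\in B_u$, let $j(b)$ be the minimum of $\tau(\beta,d_{u,v}(b))$ over all covers $u\lessdot v=us_\beta$. If $b\vv_{u\lambda}\ne0$, then $b\in B_u$ and $j(b)>-\infty$. If $b\in B_u$ and $b\ne1$, then $\ep_p^*(b)>0$ for some $p$. For this $p$ we have $s_pu>u$, as $F_p\notin L_u$, so $j(b)<\infty$.

Suppose that $j=j(b)\in I$ is attained at $v$, and let $a=\partial_{u,v}b\in B_v$. We claim that $j(a)>j$. Take a cover $v\lessdot y$ and put $n=d_{v,y}(a)$. Corollary~\ref{ineq} gives
\[\tau(\beta',c_1m_j+c_2n)\ge\tau(\beta',d_{u,v'}(b))>j,\]
so $\tau(\delta,n)>j$ by Lemma~\ref{side}, as claimed.

For $j(b)>-\infty$ we can thus define $J(b)\in\A_u$ recursively by $J(1):=\emptyset$ and $J(b):=\{j\}\cup J(a)$. This map is injective by Proposition~\ref{cover}\,(2), and $\mu(J(b))=u\lambda-|b|$. By (B4) and Theorem~\ref{main}, the elements with $b\vv_{u\lambda}\ne0$ are as numerous as the elements of $\A_u$ in each weight. So they correspond bijectively to $\A_u$, and we let $b_J$ be the element with $J(b_J)=J$.

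It remains to prove the following: if $b\in B_u$ and $j(b)>-\infty$, then the coefficient of $b$ in $F_J$ is $1$ for $J(b)=J$ and is $0$ for $J(b)\succ J$. This is clear for $J=\emptyset$. Otherwise let $j=\min J$ and $v=us_{\beta_j}$. Since $F_J\in L_{u,v}^{m_j}$, the coefficient vanishes if $j(b)>j$. If $j(b)<j$, then $J(b)\prec J$. If $j(b)=j$, then by Proposition~\ref{cover} the coefficient equals that of $\partial_{u,v}b$ in $F_{J\setminus\{j\}}$, and we use induction on $\#J$.
\end{proof}

\section{Root Operators}\label{sec:root}

Let $\g$ be symmetrizable and $u=1$. We check that the indexing $J\mapsto b_J$ agrees with the crystal structure of \cite{LP}. For $J\in\A_1$ and $j\in J$ with $\gamma_j=\alpha_p$, put
\[h_j:=m_j+\sum_{i\in J,\ i>j}m_i\pr{\gamma_i}{\alpha_p}.\]
This is $l_j-\pr{\mu(J)}{\alpha_p}$, where $l_j$ is the level defined in \cite[Section 5]{LP}. Let $\ep_p(J)$ be the maximum of $0$ and the $h_j$.

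By \cite[Sections 6--8]{LP}, the root operators split $\A_1$ into $\alpha_p$-strings whose weights are symmetric under $s_p$, and the raising operator $\mathsf E_p$ can be applied to $J$ exactly $\ep_p(J)$ times. It adds $\alpha_p$ to the weight. It deletes the last $k\in J$ with $h_k=\ep_p(J)$ and inserts at most one position $k'>k$, which has left label $\alpha_p$ in $\mathsf E_pJ$. We put $k'=\infty$ if nothing is inserted.

\begin{proposition}\label{crystal}
We have $\ep_p(b_J)=\ep_p(J)$, and $\te_pb_J=b_{\mathsf E_pJ}$ when $\ep_p(J)>0$.
\end{proposition}

\begin{proof}
The recursion defining $J(b)$ attaches an element of $B$ to each final segment of $J$. By Lemma~\ref{mono}, the value of $\ep_p$ on this element weakly grows with the segment. By (B2), it is at least $h_j$ for the segment starting at $j$. So $\ep_p(b_J)\ge\ep_p(J)$. In either crystal, the character determines the distribution of $\ep_p$ in each weight. Hence equality holds.

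Let $n=\ep_p(J)>0$ and $J'=\mathsf E_pJ$. Let $a$ and $a_0$ be the elements attached to the parts of $J$ after $k$ and after $k'$. The part starting at $k$ has the element $\tf_p^{*m_k}a$, on which $\ep_p$ equals $n=m_k+|a|_p$. So $\ep_p(a)\le n$, and this element is $[n,a]$ by \eqref{twoside}.

The part of $J'$ starting at $k'$ has the element $\tf_p^{*m_{k'}}a_0$, or $1$ if $k'=\infty$. By \eqref{twoside}, it is $[c,\tf_p^ea_0]$ for some $c,e\ge0$. Between $k$ and $k'$, the Bruhat chain of $J'$ is $s_p$ times that of $J$, with lengths smaller by one. By Proposition~\ref{cover}\,(5), the part of $J'$ after $k$ has an element $[c,a']$, where $|a'|=|a|+e\alpha_p$, and $a'=a$ if $e=0$. Comparing weights gives $c-e=n-1$, while $c\le\ep_p(J')=n-1$. Hence $[c,a']=[n-1,a]=\te_p[n,a]$. The sets $J$ and $J'$ agree before $k$, so repeated use of Lemma~\ref{mono} finishes the proof.
\end{proof}

Thus the leading terms realize the crystal isomorphism expected in \cite[Section 9]{LP}. This lets us lift the Littlewood-Richardson rule. For dominant $\nu$, the $\mu$-weight space of
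\[\big(V(\nu)\otimes V(\lambda)\big)\big/\mathfrak n^-\big(V(\nu)\otimes V(\lambda)\big)\;\cong\;V(\lambda)\Big/\sum_pf_p^{\pr\nu{\alpha_p}+1}V(\lambda),\]
graded as on the right, is the multiplicity space of $V(\nu+\mu)$.

\begin{corollary}
The vectors $f_J\vv_\lambda$ with $\ep_p(J)\le\pr\nu{\alpha_p}$ for all $p$ give a basis of this quotient.
\end{corollary}

\begin{proof}
By (B1) and Proposition~\ref{crystal}, the corresponding vectors $b_J\vv_\lambda$ give a basis, and the other $b_J\vv_\lambda$ map to zero. A principal submatrix of a unitriangular matrix is unitriangular.
\end{proof}

\section{Verma Modules and Borcherds Algebras}\label{sec:limit}

The monomial $f_J$ depends only on the pairs $(\beta_j,m_j)$, so we can let $\lambda$ grow, as is done for crystals in \cite{LSc}. Fix $\xi\in C$ as in Lemma~\ref{special}. Order the set $\Phi^+\times\Z_{>0}$ of pairs $(\beta,m)$ lexicographically by $(-m,\pr\xi\beta)/\pr\rho\beta$.

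\begin{corollary}
For every $\g$, the ring $U_\Z$ has a $\Z$-basis consisting of the monomials $f_{\gamma_s}^{(m_s)}\cdots f_{\gamma_1}^{(m_1)}$, where $1\lessdot w_1\lessdot\dots\lessdot w_s$ has labels $\beta_i$ and left labels $\gamma_i$, and $(\beta_1,m_1)<\dots<(\beta_s,m_s)$.
\end{corollary}

\begin{proof}
The pairs with $m\le N\pr\rho\beta$ form the $N\rho$-chain of Lemma~\ref{special}. In degrees of height at most $N$, only such pairs occur, and $U_\Z\to V(N\rho)$ is injective. Apply Theorem~\ref{main}.
\end{proof}

So every Verma module has an explicit monomial basis whose description involves neither imaginary root vectors nor root multiplicities.

\begin{remark}
Theorem~\ref{main} also gives bases for the modules of Borcherds algebras, for which a path model is given in \cite{JL}. Let $(a_{pq})$ be a finite Borcherds-Cartan matrix, and let $\lambda$ be dominant integral with coordinates $\lambda_p$. Then $U(\mathfrak n^-)$ is defined by the relations $(\mathrm{ad}\,f_p)^{1-a_{pq}}f_q=0$, for $p\neq q$ with $p$ real or $a_{pq}=0$. Let $V(\lambda)$ be its quotient by the left ideal generated by the $f_p^{\lambda_p+1}$ with $p$ real or $\lambda_p=0$. In the symmetrizable case this is the irreducible module; see \cite{Bo,JKK}.

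For each imaginary $p$, replace $a_{pp}$ by $2$, every other nonzero $a_{pq}$ by $-N$, and a nonzero $\lambda_p$ by $N$. We obtain a generalized Cartan matrix, which need not be symmetrizable, and the new relations have height greater than $N$. Any chain for the new data therefore gives a basis of every weight space of $V(\lambda)$ of depth at most $N$.
\end{remark}

\section{The Finite Case}\label{sec:finite}

Let $\g$ be of finite type. We prove the necessity of (C2) in Theorem~\ref{converse}, and then give the counterexample for $G_2$.

\begin{proof}[Proof of Theorem~{\rm\ref{converse}}]
Suppose that a sequence satisfying (C1) has both properties in Theorem~\ref{main} for all $u$. The notation $\tau$ and $\LL(u,{<}j)$ still makes sense. We claim that for every square, and all $m,n\in\Z$ with $j=\tau(\beta,m)\in I$,
\begin{equation}\label{half}
\tau(\delta,n)>j\quad\Longrightarrow\quad\tau(\beta',c_1m+c_2n)>j .
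\end{equation}
By monotonicity we may assume $n\ge0$. Then $f_\eta^{(n)}f_\gamma^{(m)}=f_J$ for some $J\in\A_u$ with $\min J=j$. If \eqref{half} fails, then \eqref{S2} puts $f_J\vv_{u\lambda}$ in $\LL(u,{<}j)\vv_{u\lambda}$. This module is generated by the vectors $f_{\{i\}}\vv_{u\lambda}$ with $i<j$. By property (2), it lies in the span of the $f_{J'}\vv_{u\lambda}$ with $\min J'<j$, which contradicts property (1).

Let $\Psi$ be a rank two subsystem, with positive roots $\psi_1,\dots,\psi_h$. As $W$ is finite, some $z\in W$ sends $\psi_1$ and $\psi_h$ to simple roots $\alpha_p$ and $\alpha_{p'}$. Lengths add in the coset $\langle s_p,s_{p'}\rangle z$. Hence for each $2\le i\le h$ there is a long square in $W$ whose chains have labels $(\psi_1,\psi_h)$ and $(\psi_i,\psi_{i-1})$.

Let $\xi$ be integral on $\Psi$, put $\tau_i:=\tau(\psi_i,\pr\xi{\psi_i})$, and suppose that some $\tau_i$ is finite. We show that the sequence $(\tau_i)$ is monotone. By symmetry let $\tau_1\le\tau_h$. These two values cannot be the same infinity, so $\tau_1<\tau_h$. Let $\tau_i$ be finite, with $i\ge2$. Then $\tau_1<\tau_i$: this is clear if $\tau_1=-\infty$, and otherwise it is \eqref{half} for $(\beta,\delta)=(\psi_1,\psi_h)$. Now \eqref{half} for $(\beta,\delta)=(\psi_i,\psi_{i-1})$ gives $\tau_{i-1}<\tau_i$. Each infinite value is taken on an initial or a final segment, so monotonicity follows.

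Finally, let $\beta=\beta_j$ and $\gamma^\vee=\alpha^\vee+k\beta^\vee$, with $\alpha\ne\pm\beta$ and $k\ne0$. The subsystem $\Psi$ containing these roots has type $A_2$ or $B_2$. In either type, $\alpha^\vee$ and $\beta^\vee$ then form a basis of its coroot lattice. So for each $l\in\Z$ there is a $\xi$, integral on $\Psi$, with $\pr{\lambda-\xi}\beta=N_j(\beta)$ and $\pr{\lambda-\xi}\alpha=l$. By monotonicity, \eqref{before} with $i=j$ holds for all or for none of the roots in an open half-plane bounded by the line through $\beta$. Applied to $\alpha$ and $\gamma$, this says that $l<N_j(\alpha)$ if and only if $l+kN_j(\beta)<N_j(\gamma)$. This is (C2).
\end{proof}

\begin{example}
In type $G_2$, number the positive roots $\psi_1,\dots,\psi_6$ so that their coroots are
\[\alpha_1^\vee,\quad\alpha_1^\vee+\alpha_2^\vee,\quad2\alpha_1^\vee+3\alpha_2^\vee,\quad\alpha_1^\vee+2\alpha_2^\vee,\quad\alpha_1^\vee+3\alpha_2^\vee,\quad\alpha_2^\vee .\]
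For the first fundamental weight $\lambda$, Lemma~\ref{special} gives the $\lambda$-chain $(\psi_1,\psi_2,\psi_3,\psi_4,\psi_5,\psi_3)$. Exchange its last two entries. The new sequence violates (C2), since $\psi_3^\vee=\psi_1^\vee+\psi_5^\vee$, while $N_6(\psi_3)=2$ and $N_6(\psi_1)+N_6(\psi_5)=1$.

The roots $\psi_3$ and $\psi_5$ are neither simple nor adjacent. By the list of squares in Section~\ref{sec:prelim}, they never label two consecutive covers. Nor do they label two covers of the same element, since one of two such labels is simple. The exchange therefore changes neither the monomials nor the collection of submodules in Theorem~\ref{main}, for any $u$. This proves the last assertion of Theorem~\ref{converse}.
\end{example}

\end{document}
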